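# A short proof of the stability of moving Néel walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capella, Melcher, Morales and Plaza proved that a Néel wall driven by a weak constant field is exponentially stable up to translation. We give a short proof that never passes to the moving frame and uses no resolvent estimates. It consists of one energy identity at the static wall and Duhamel's formula on a fixed time interval, repeated after a shift. The same argument gives global existence, constants uniform in the field, every decay rate below the static spectral gap, and stability under time-dependent fields.

## 1. Introduction

### Setting

Functions are real-valued and defined on $\mathbb R$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and translates are written $f^a=f(\cdot+a)$. Put
$$X=H^1\times L^2,\qquad Y=H^2\times H^1,$$
each with the sum norm. Let $T=1+(-\partial_x^2)^{1/2}$. This operator is bounded from $H^1$ to $L^2$, is symmetric, and satisfies $\langle Tf,f\rangle\ge\|f\|^2$.

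In the thin-film model of Capella, Melcher and Otto [3], the phase of the magnetization solves
$$\theta_{tt}+\nu\theta_t-\theta_{xx}=F(\theta)+h\cos\theta,\qquad F(\theta)=\sin\theta\;T(\cos\theta). \tag{1}$$
Here $\nu>0$ is the damping and $h$ is the applied field, called $H$ in [1]. The expression $-\theta_{xx}-F(\theta)$ is the gradient of the wall energy $\frac12\|\theta_x\|^2+\frac12\langle T\cos\theta,\cos\theta\rangle$.

The theorem concerns two known objects.

**The static wall** ([3, 5, 6]; see [2, Proposition 2.1]). There is a smooth function $\bar\theta$ with
$$\bar\theta''+F(\bar\theta)=0,\quad \bar\theta(0)=0,\quad \bar\theta(\pm\infty)=\pm\tfrac\pi2,\quad \bar\theta'>0,\quad \bar\theta'\in H^2,\quad \cos\bar\theta\in L^2 .$$

**The moving wall** ([3, Theorem 2]). For each small constant $h$, equation (1) has a travelling wave $\psi(x-ct)$ with $\psi-\bar\theta\in H^2$. These waves form a continuous branch through the static wall:
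$$\|\psi-\bar\theta\|_{H^1}+|c|\to0\quad\text{as }h\to0. \tag{2}$$

Write $\bar\Theta=(\bar\theta,0)$. A *solution* is a pair $\Theta=(\theta,\theta_t)$ such that $\Theta-\bar\Theta$ is continuous in time with values in $X$ and (1) holds in distributions.

### Results

Let $\Lambda>0$ be the gap of the Hessian of the energy at $\bar\theta$, defined in Lemma 1 below, and set
$$\zeta=\frac\nu2-\sqrt{\max\Big\{\frac{\nu^2}{4}-\Lambda,\,0\Big\}}>0 .$$

**Theorem 1.** *Let $\nu>0$ and $0<\omega<\zeta$. There are $\varepsilon_0,K>0$, depending only on $\nu$ and $\omega$, with the following property. If*
$$|h|+\|\theta_0-\psi\|_{H^1}+\|v_0\|<\varepsilon_0,$$
*then (1) has a unique global solution with data $(\theta_0,v_0)$. Moreover, with $d=\|\theta_0-\psi\|_{H^1}+\|v_0+c\psi'\|$, there is a shift $\sigma$ with $|\sigma|\le Kd$ such that, for all $t\ge0$,*
$$\|\theta(t)-\psi(\cdot-ct+\sigma)\|_{H^1}+\|\theta_t(t)+c\psi'(\cdot-ct+\sigma)\|\le Kd\,e^{-\omega t}.$$

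This contains the main theorem of [1], which is Theorem 2.9 in the arXiv numbering used here. That theorem has the same smallness hypothesis and assumes that the solution is global. It concludes that the first term decays at some exponential rate. Its conclusion is expressed in the co-moving variable $x-ct$; see [1, §7].

Our proof uses only that the moving wall stays close to translates of the static one. We therefore prove the following statement, which needs no extra work.

**Theorem 2.** *Let $\nu>0$ and $0<\omega<\zeta$. There are $\varepsilon,K>0$, depending only on $\nu$ and $\omega$, with the following property. Let $h=h(t)$ be continuous, and let $\Phi=(\phi,\phi_t)$ be a global solution of (1) with $\Phi-\bar\Theta\in C([0,\infty);Y)$ and*
$$|h(t)|+\inf_{y\in\mathbb R}\|\Phi^y(t)-\bar\Theta\|_Y<\varepsilon\qquad\text{for all }t\ge0. \tag{3}$$
*Then every initial datum with $d:=\|\Theta(0)-\Phi(0)\|_X\le\varepsilon$ generates a unique global solution $\Theta$, and there is $\sigma$ with $|\sigma|\le Kd$ such that*
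$$\|\Theta(t)-\Phi^\sigma(t)\|_X\le Kd\,e^{-\omega t}\qquad\text{for all }t\ge0 .$$

### Previous work and what is new

Capella, Melcher, Morales and Plaza proved nonlinear stability of the static wall in [2] and of the moving wall in [1]. I know of no other proof for the moving wall. For time-periodic fields, Capella, Linse, Melcher, Morales and Plaza [4] constructed oscillating walls and proved their spectral (Floquet) stability.

The proof in [1] works in the frame $z=x-ct$. There the linearization acquires the terms $c^2\partial_z^2u$ and $2c\,\partial_zu_t$, which are unbounded on $X$. To control them, [1] starts from the spectral theory of [2] and proves relative bounds and uniform resolvent estimates in several regions of the complex plane. It then applies Kato's perturbation theory, the Lumer–Phillips and Gearhart–Prüss theorems, and an abstract nonlinear stability theorem [9, 10].

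The simplification is to stay in the laboratory frame. During a fixed time $\tau$ the wall moves only by $c\tau$. On that interval, the equation for a perturbation is the *static* linear equation plus a term with small Lipschitz constant on $X$. The static linear flow contracts every direction except translation, and a shift of the reference wall removes that direction. We then recentre and repeat.

This removes all the steps listed above, and no stability or spectral result from [1] or [2] is used. Apart from the two walls named in the statement, we quote only textbook local well-posedness.

The individual tools are not new. Inequality (7) below is due to [3, Lemma 3], and we reprove it. The exponential change of unknown in Lemma 2 is standard. Obtaining an asymptotic phase by repeated shifts over fixed time steps is a classical device, which I recall from Evans's work on nerve axon equations [7].

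## 2. The equation near the static wall

Set
$$p=\bar\theta',\qquad s=\sin\bar\theta,\qquad m=\cos\bar\theta,\qquad V=m\,Tm .$$
Then $s\in W^{1,\infty}$ and $m\in H^2$. Hence $Tm\in H^1$ and $V\in L^\infty$.

Since $H^1$ is a Banach algebra, $u\mapsto\sin u$ and $u\mapsto\cos u-1$ are everywhere convergent power series in $H^1$. Also
$$\cos(\bar\theta+u)=m+m(\cos u-1)-s\sin u,\qquad \sin(\bar\theta+u)=s+s(\cos u-1)+m\sin u .$$
These two expressions are thus smooth functions of $u\in H^1$, with values in $H^1$ and $L^\infty$ respectively, and their derivatives are bounded on bounded sets. The same is therefore true of $u\mapsto F(\bar\theta+u)\in L^2$.

The static linearization is the symmetric operator
$$Lu=-u''-DF(\bar\theta)u=-u''-Vu+s\,T(su),\qquad u\in H^2 .$$
Differentiating $(\bar\theta^a)''+F(\bar\theta^a)=0$ at $a=0$ gives $Lp=0$.

For $U=(u,u_t)=\Theta-\bar\Theta$, equation (1) reads $U_t=AU+(0,N(t,u))$, where
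$$A(u,v)=(v,\,-Lu-\nu v),$$
$$N(t,u)=F(\bar\theta+u)-F(\bar\theta)-DF(\bar\theta)u+h(t)\cos(\bar\theta+u).$$
By the mean value inequality, for $u_1,u_2$ in the unit ball of $H^1$,
$$\|N(t,u_1)-N(t,u_2)\|\le C\big(|h(t)|+\|u_1\|_{H^1}+\|u_2\|_{H^1}\big)\|u_1-u_2\|_{H^1}. \tag{4}$$

The operator $A$, with domain $Y$, is a bounded perturbation of the Klein–Gordon generator $(u,v)\mapsto(v,u''-u)$. So it generates a $C_0$-semigroup on $X$. As usual, solutions of (1) are exactly the continuous solutions of Duhamel's equation
$$U(t)=e^{tA}U(0)+\int_0^te^{(t-t')A}\big(0,N(t',u(t'))\big)\,dt'. \tag{5}$$
The map $N$ is continuous in $t$ and Lipschitz in $u$ on bounded sets. Hence each datum in $X$ has a unique maximal solution, which continues as long as $\|U\|_X$ stays bounded [8, Theorem 6.1.4]. Spatial translates of solutions of (1) are again solutions.

## 3. Linear decay at the static wall

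The quadratic form of $L$ is
$$Q(u)=\int\big(u'^2-Vu^2\big)\,dx+\langle T(su),su\rangle .$$
It is continuous on $H^1$.

**Lemma 1.** $\Lambda:=\inf\{Q(u):u\in H^1,\ \langle u,p\rangle=0,\ \|u\|=1\}$ *is positive.*

*Proof.* The static equation $\bar\theta''=-s\,Tm$ gives
$$s''=m\bar\theta''-sp^2=-(V+p^2)s. \tag{6}$$
The function $s$ vanishes only at $0$. So any $u\in C_c^\infty(\mathbb R\setminus\{0\})$ can be written $u=sg$ with $g\in C_c^\infty$, and then $u'^2=s^2g'^2+s'(sg^2)'$. Integrating by parts and using (6),
$$\int u'^2\ge-\int s''s\,g^2=\int(V+p^2)u^2 .$$
Since $\langle T(su),su\rangle\ge\|su\|^2$, it follows that
$$Q(u)\ge\int(p^2+s^2)u^2\ge\kappa\|u\|^2,\qquad \kappa:=\inf_{\mathbb R}(p^2+s^2). \tag{7}$$
Here $\kappa>0$, because $p>0$ and $s^2\to1$ at infinity. By density, (7) holds for all $u\in H^1$ with $u(0)=0$.

Now let $u\in H^1$ be orthogonal to $p$, and put $\beta=u(0)/p(0)$. Since $Lp=0$,
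$$Q(u)=Q(u-\beta p)\ge\kappa\|u-\beta p\|^2\ge\kappa\|u\|^2. \qquad\square$$

Define the translation mode $P\in Y$ and a bounded functional $\ell$ on $X$ by
$$P=\partial_x\bar\Theta=(p,0),\qquad \ell(u,v)=\frac{\langle u+v/\nu,\;p\rangle}{\|p\|^2}.$$
Note that $\ell(P)=1$.

**Lemma 2.** *For $0<\gamma<\zeta$ there is $M\ge1$ such that*
$$\|e^{tA}(Z-\ell(Z)P)\|_X\le Me^{-\gamma t}\|Z\|_X\qquad\text{for all }Z\in X,\ t\ge0 .$$

*Proof.* By density we may take $Z\in Y$, so that $(u,u_t)=e^{tA}(Z-\ell(Z)P)$ is a strong solution. Write $u=\alpha(t)p+r$ with $r\perp p$. Since $L$ is symmetric and $Lp=0$,
$$\ddot\alpha+\nu\dot\alpha=0,\qquad r_{tt}+\nu r_t+Lr=0 .$$
The functional $\ell$ vanishes on the initial datum, that is, $\dot\alpha(0)=-\nu\alpha(0)$. Hence $\alpha(t)=\alpha(0)e^{-\nu t}$.

The condition $0<\gamma<\zeta$ implies $2\gamma<\nu$ and $0<\mu:=\gamma(\nu-\gamma)<\Lambda$. The function $z=e^{\gamma t}r$ solves
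$$z_{tt}+(\nu-2\gamma)z_t+(L-\mu)z=0,$$
and so
$$\frac{d}{dt}\Big(\|z_t\|^2+Q(z)-\mu\|z\|^2\Big)=-2(\nu-2\gamma)\|z_t\|^2\le0 .$$
This energy is equivalent to $\|(z,z_t)\|_X^2$. Indeed, $z\perp p$, so Lemma 1 gives
$$Q(z)-\mu\|z\|^2\ge\Big(1-\frac\mu\Lambda\Big)Q(z),\qquad \|z\|_{H^1}^2\le Q(z)+(1+\|V\|_\infty)\|z\|^2\le CQ(z).$$
Thus $\|(z,z_t)\|_X\le C\|Z\|_X$ for all $t\ge0$. Since $(r,r_t)=e^{-\gamma t}(z,z_t-\gamma z)$, the lemma follows. $\square$

## 4. Nonlinear stability

### Proof of Theorem 2

Fix $\gamma\in(\omega,\zeta)$, take $M$ from Lemma 2, and fix $\tau>0$ such that
$$Me^{-\gamma\tau}\le\tfrac12e^{-\omega\tau}. \tag{8}$$
The constants $C,C_1$ below depend only on $\nu,\omega$ and these choices. In particular they do not depend on $\varepsilon\le1$, which is chosen last.

By (3), $\|\phi_t(t)\|_{H^1}\le\varepsilon$ and $\|\partial_x\Phi(t)\|_X\le\|P\|_X+1$. The second bound gives
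$$\|\Phi^a(t)-\Phi^b(t)\|_X\le C|a-b|\qquad(a,b\in\mathbb R,\ t\ge0). \tag{9}$$

**Claim.** *If $\varepsilon$ is small enough, then $\Theta$ exists on $[0,\tau]$, and there is $a$ with $|a|\le Cd$ such that $W=\Theta-\Phi^a$ satisfies*
$$\sup_{0\le t\le\tau}\|W(t)\|_X\le2Md,\qquad \|W(\tau)\|_X\le e^{-\omega\tau}d .$$

For $d=0$ this follows from uniqueness, so let $d>0$. After translating both solutions by the same amount, we may assume that $\|\Phi(0)-\bar\Theta\|_Y<\varepsilon$. In particular, $\|\partial_x\Phi(0)-P\|_X<\varepsilon$.

*Step 1: shift.* Put $Z=\Theta(0)-\Phi(0)$ and $a=\ell(Z)$, so that $|a|\le Cd\le C\varepsilon$. We have
$$\Phi^a(0)-\Phi(0)-aP=\int_0^a\Big[(\partial_x\Phi(0)-P)^y+(P^y-P)\Big]dy .$$
The integrand has $X$-norm at most $\varepsilon+|a|\,\|P\|_Y\le C\varepsilon$. Therefore
$$\|W(0)-(Z-\ell(Z)P)\|_X\le C\varepsilon d. \tag{10}$$

*Step 2: flow.* For $0\le t\le\tau$, the reference solution stays close to the fixed static wall:
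$$\|\phi^a(t)-\bar\theta\|_{H^1}\le C|a|+\|\phi(t)-\phi(0)\|_{H^1}+\|\phi(0)-\bar\theta\|_{H^1}\le C|a|+\varepsilon\tau+\varepsilon\le C\varepsilon .$$
Suppose that $\Theta$ exists and $\|W\|_X\le2Md$ on $[0,t]$, for some $t\le\tau$. Then also $\|\theta-\bar\theta\|_{H^1}\le C\varepsilon$ on $[0,t]$. For small $\varepsilon$, (4) gives
$$\|N(\cdot,\theta-\bar\theta)-N(\cdot,\phi^a-\bar\theta)\|\le C\varepsilon d\qquad\text{on }[0,t].$$
Subtract the Duhamel equations (5) for $\Theta$ and $\Phi^a$. The semigroup is bounded on $[0,\tau]$, so (10) and Lemma 2 yield
$$\|W(t)\|_X\le\big(Me^{-\gamma t}+C_1\varepsilon\big)d. \tag{11}$$
At $t=0$, (11) holds by (10) and Lemma 2 alone.

Choose $\varepsilon$ so small that also $C_1\varepsilon\le\frac12e^{-\omega\tau}$. The right side of (11) is then at most $(M+\frac12)d<2Md$. By continuity, $\|W\|_X$ cannot reach $2Md$ by time $\tau$. Hence $\Theta$ exists, and (11) holds, on all of $[0,\tau]$. Taking $t=\tau$ and using (8) proves the Claim.

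*Step 3: repeat.* Hypothesis (3) is preserved by translating $\Phi$ and by starting at a later time. So the Claim applies successively at times $0,\tau,2\tau,\dots$. It shows that $\Theta$ is global. It also produces shifts $\sigma_0=0,\sigma_1,\sigma_2,\dots$ such that, with $d_n=e^{-\omega n\tau}d$,
$$\|\Theta(n\tau)-\Phi^{\sigma_n}(n\tau)\|_X\le d_n,\qquad|\sigma_{n+1}-\sigma_n|\le Cd_n,$$
$$\|\Theta(t)-\Phi^{\sigma_{n+1}}(t)\|_X\le2Md_n\qquad\text{for }n\tau\le t\le(n+1)\tau .$$
Summing a geometric series, $\sigma_n$ converges to some $\sigma$, and $|\sigma-\sigma_n|\le Cd_n$. In particular $|\sigma|\le Cd$. For $n\tau\le t\le(n+1)\tau$, (9) now gives
$$\|\Theta(t)-\Phi^\sigma(t)\|_X\le2Md_n+C|\sigma-\sigma_{n+1}|\le Cd_n\le Ce^{\omega\tau}d\,e^{-\omega t}. \qquad\square$$

### Proof of Theorem 1

Take $\phi(x,t)=\psi(x-ct)$. Then $\Phi-\bar\Theta\in C([0,\infty);Y)$ and $\Phi^{ct}(t)=(\psi,-c\psi')$. By (1), (2) and the continuity of $F$,
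$$(1-c^2)\psi''=-\nu c\psi'-F(\psi)-h\cos\psi\ \longrightarrow\ -F(\bar\theta)=\bar\theta''\quad\text{in }L^2\text{ as }h\to0 .$$
Hence $\|(\psi,-c\psi')-\bar\Theta\|_Y\to0$, and (3) holds for small $|h|$. Finally,
$$d\le\|\theta_0-\psi\|_{H^1}+\|v_0\|+|c|\,\|\psi'\|\le\varepsilon$$
when $\varepsilon_0$ is small enough. Theorem 2 applies. $\square$

## 5. Remarks

These remarks are not needed for the proofs above. In the first two we use that $L$ is self-adjoint on $H^2$, being a symmetric first-order perturbation of $-\partial_x^2$.

**The rate.** The statement in [1] fixes a number $\delta\in(0,\zeta(\nu))$, where the nonzero spectrum of $A$ lies in $\{\operatorname{Re}\lambda\le-\zeta(\nu)\}$. Every such $\delta$ is an admissible rate $\omega$ in Theorem 1.

Indeed, $\Lambda$ is the bottom of the spectrum of $L$ on $p^\perp$, so there are $u_n\in H^2$ with $\|u_n\|=1$ and $(L-\Lambda)u_n\to0$. If $\lambda^2+\nu\lambda+\Lambda=0$, then $(A-\lambda)(u_n,\lambda u_n)\to0$ in the complexification of $X$. One of the two roots has real part $-\zeta$, and therefore $\zeta(\nu)\le\zeta$. This also shows that the inequality $\zeta(\nu)>\nu/2$ printed in [1, Theorem 2.4] must be a misprint.

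**The moving wall.** The existence result quoted in §1 hides no stability information, and it follows at once from Lemma 1. For $\psi=\bar\theta+w$ with $w\in H^2\cap p^\perp$, consider the smooth map
$$(w,c,h)\mapsto(1-c^2)\psi''+\nu c\psi'+F(\psi)+h\cos\psi\in L^2 .$$
Its derivative in $(w,c)$ at the origin is $(w,c)\mapsto-Lw+\nu cp$. This is an isomorphism onto $L^2=p^\perp\oplus\mathbb Rp$. The implicit function theorem gives the branch and (2), as in [3].

**Oscillating walls.** Suppose that a solution has the form $\phi(x,t)=\bar\theta(x+y(t))+\chi(x,t)$, with $y\in C^1$ and $\chi\in C_tH^2\cap C^1_tH^1$. Then
$$\|\Phi^{-y(t)}(t)-\bar\Theta\|_Y\le\|\chi(t)\|_{H^2}+\|\chi_t(t)\|_{H^1}+|\dot y(t)|\,\|p\|_{H^1}.$$
Whenever the right side and $|h(t)|$ are uniformly small, Theorem 2 gives nonlinear exponential stability up to a constant translation. The small-amplitude time-periodic walls constructed in [4, §3] have this form; their stability is established there only at the linear level.
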